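# On the complexity of first-order Temporal Equilibrium Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Temporal Equilibrium Logic (TEL) extends Answer Set Programming with the operators of LTL. Bozzelli and Pearce determined the complexity of its consistency problem in the propositional case, where time is unbounded but the set of objects is fixed and finite. This paper lets both be unbounded. Our main result is that consistency is decidable for normal temporal programs that are monodic and guarded, both over arbitrary domains and over finite domains of unspecified size. The problem is EXPSPACE-complete for bounded arity and 2EXPTIME-complete in general, exactly as in the classical logic. We also show that monodicity alone does not suffice: the one-variable fragment of TEL is $\Sigma^2_1$-complete. Sentences with a single universal quantifier lie on the boundary. Their consistency problem is 3EXPSPACE-complete over arbitrary domains, but undecidable over countable domains and over finite ones.

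## I. Introduction

We study the problem of deciding whether a first-order temporal theory has a stable model when neither the length of time nor the number of objects is bounded in advance.

Answer Set Programming represents knowledge by rules with default negation, and Equilibrium Logic [20] gives its stable models a logical definition. Temporal Equilibrium Logic (TEL) [7] adds the operators of LTL, so that defaults, inertia and recursive definitions can be stated over infinite time. Cabalar and Demri [6] showed that consistency in propositional TEL is in EXPSPACE. Bozzelli and Pearce [5] proved the matching lower bound and classified the main propositional fragments.

Actual programs contain variables. Aguado et al. [1] defined first-order TEL and showed that a class of safe programs can be grounded over its constants. Grounding answers questions about one finite instance. It cannot tell whether a protocol is correct for every number of participants, or whether a specification is consistent over some infinite domain.

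In classical first-order LTL, the standard way to make such questions decidable is *monodicity* [19]: temporal operators are applied only to formulas with at most one free variable. The classical proofs summarise a model by the types that occur at each instant. Stability is not visible in that summary. A derivation may pass from one object to another, move forwards and backwards in time, and jump between unrelated objects through nullary atoms.

*Our contribution.* First, we prove that consistency is decidable for monodic guarded normal programs, with unrestricted default negation and recursion through both time and objects. The complexity is that of the corresponding classical logic. The proof uses a game in which one player builds a tree-shaped model together with its derivations, and which a two-way automaton can play on the word of nullary atoms.

Second, we obtain the same bounds over finite domains. Hence one can decide whether all stable models of such a program, over all finite domains, satisfy a monodic guarded LTL specification.

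Third, we show how decidability fails beyond normal programs. One-variable first-order LTL is EXPSPACE-complete [18], whereas one-variable TEL is $\Sigma^2_1$-complete. One universal and one existential quantifier already cause undecidability. With a single universal quantifier, decidability depends on whether uncountable domains are admitted.

*Related work.* The closest results each treat one of the two dimensions. Heymans, Van Nieuwenborgh and Vermeir [17] decide guarded programs over open domains, without time, by translation to guarded fixpoint logic [16]. The monodic fragments of [18], [19] have time and open domains, but no minimisation. Franconi and Toman [14] study fixpoint extensions of temporal description logics. Other decidable formalisms with stable negation work over a fixed Herbrand universe [11], [24]. Minimal models of expressive description logics are undecidable even without time [9]. We know of no earlier decision procedure for first-order TEL over unspecified domains.

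We use three known ideas. Saturation is due to Eiter and Gottlob [10]. Obtaining finite models by bounding chains in both directions of a tree is due to Bojańczyk [4]; see also [3]. Coding arithmetic by sets of traces is familiar from hyperlogics [13].

## II. First-order Temporal Equilibrium Logic

*Syntax and semantics.* Signatures are finite and relational, and may contain nullary predicates. There are no constants and no equality. Formulas are built from atoms and $\bot$ by $\wedge,\vee,\to$, the modalities $\mathsf X,\mathsf U,\mathsf R$, and the quantifiers. As usual, $\neg\varphi$ abbreviates $\varphi\to\bot$, and $\mathsf F,\mathsf G$ are defined from $\mathsf U,\mathsf R$.

Let $D$ be a nonempty set, the *domain*. A *fact* is a pair $(A,t)$, where $A$ is a ground atom over $D$ and $t\in\mathbb N$ is its *date*. It is *global* if $A$ is nullary, and *local* otherwise. An *interpretation* is a set $T$ of facts. Its *global part* is the word $\rho$ whose $t$-th letter is the set of nullary atoms true at date $t$.

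For $H\subseteq T$, satisfaction in Temporal Here-and-There has two special clauses:

- $(H,T),t\models A$ iff $(A,t)\in H$;
- $(H,T),t\models\varphi\to\psi$ iff, for both $H'\in\{H,T\}$, $(H',T),t\models\varphi$ implies $(H',T),t\models\psi$.

The other clauses are classical, and we omit $t$ when it is $0$. For $H=T$ we get classical satisfaction, written $T\models\varphi$. Truth in $(H,T)$ implies truth in $T$, so $(H,T)\models\neg\varphi$ iff $T\not\models\varphi$. In particular, the *choice axiom*
$$\mathsf G\,\forall\bar x\,(R(\bar x)\vee\neg R(\bar x))$$
holds in $(H,T)$ iff $H$ and $T$ agree on $R$.

**Definition II.1** ([1]). An *equilibrium model* of a sentence $\varphi$ is an interpretation $T$ such that $T\models\varphi$ and $(H,T)\not\models\varphi$ for every $H\subsetneq T$.

*Fragments.* A *one-variable* formula uses only the variable $x$ and predicates of arity at most one. A *universal sentence* is a one-variable sentence $\forall x\,\varphi$ with $\varphi$ quantifier-free. In such sentences disjunction, implication and the modalities may be nested freely.

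**Definition II.2** (Programs). A *normal rule* is a sentence $\forall\bar x(L_1\wedge\dots\wedge L_k\to h)$, possibly prefixed by $\mathsf G$. Each $L_i$ has the form $A$, $\mathsf XA$, $\neg A$ or $\neg\mathsf XA$, and $h$ has the form $A$, $\mathsf XA$ or $\bot$, where $A$ is an atom. The rule is

- *monodic* if every atom under $\mathsf X$ has at most one variable;
- *guarded* if it has at most one variable, or some $L_i$ is an atom containing all its variables.

A *program* is a finite conjunction of choice axioms and monodic guarded normal rules. Predicates with a choice axiom, and their facts, are called *free*.

For example, let $\mathit{src}$, $\mathit{link}$ and $\mathit{reset}$ be free, and consider the following rules, with the prefix $\mathsf G\forall\bar x$ left implicit:
$$\mathit{src}(x)\to p(x),\qquad \mathit{link}(x,y)\wedge p(x)\to p(y),\qquad p(x)\wedge\neg\mathsf X\,\mathit{reset}(x)\to\mathsf Xp(x).$$
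In an equilibrium model, $p$ holds exactly at the nodes that a message from a source can reach in a changing network, when messages may wait at nodes that are not reset.

### A. Summary of the results

The *consistency problem* asks whether a given sentence has an equilibrium model. We consider it over arbitrary, countable (possibly finite) and finite domains. For a given finite domain, grounding reduces it to the propositional case. So the finite-domain problem is always in $\Sigma^0_1$.

**Table I.** The consistency problem. Entries denote completeness unless stated otherwise.

| Fragment | Arbitrary | Countable | Finite | Theorems |
|---|---|---|---|---|
| Programs, arity bounded by a fixed $a\ge1$ | EXPSPACE | EXPSPACE | EXPSPACE | IV.2, V.1 |
| Programs | 2EXPTIME | 2EXPTIME | 2EXPTIME | IV.2, V.1 |
| Universal sentences | 3EXPSPACE | undecidable | $\Sigma^0_1$ | III.1, IV.1 |
| One-variable $\forall x\varphi\wedge\exists x\psi$ | $\Sigma^1_1$-hard | $\Sigma^1_1$-hard | $\Sigma^0_1$ | III.1 |
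| One-variable sentences | $\Sigma^2_1$ | $\Sigma^1_1$-hard | $\Sigma^0_1$ | III.1 |

Recall that a set of integers is $\Sigma^2_1$ if it is defined by a formula $\exists\mathcal X{\subseteq}2^{\mathbb N}\,\theta$, where $\theta$ is a formula of second-order arithmetic.

## III. Undecidable fragments

This section proves the following.

**Theorem III.1.**

1. For universal sentences, consistency is $\Sigma^0_1$-hard over finite domains and over countable domains.
2. For one-variable sentences $\forall x\varphi\wedge\exists x\psi$ with $\varphi,\psi$ quantifier-free, consistency is $\Sigma^1_1$-hard over arbitrary domains and over countable domains.
3. For one-variable sentences, consistency over arbitrary domains is $\Sigma^2_1$-complete.

### A. Saturation

A *test* is a one-variable sentence built by $\wedge$ and $\vee$ from sentences $\forall x\chi$ and $\exists x\chi$ with $\chi$ quantifier-free. Its predicates are divided into two sets $P$ and $Q$, and it is read classically. An interpretation of $P$ *resists* a test $\Phi$ if none of its expansions to $Q$ satisfies $\Phi$.

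**Lemma III.2.** From a test $\Phi$ one can construct in polynomial time a sentence $\forall x\sigma\wedge\Phi^*$ with the following properties. The formula $\sigma$ is quantifier-free, and $\Phi^*$ results from $\Phi$ by replacing each $\chi$ with another quantifier-free formula. For every $D$, the sentence has an equilibrium model over $D$ iff some interpretation of $P$ over $D$ resists $\Phi$.

*Proof.* Write $A$ for an atom $q$ or $q(x)$. Take a new nullary predicate $\mathit{sat}$ and a new atom $\bar A$ for each atom $A$ of $Q$. Put
$$\sigma=\neg\neg\mathit{sat}\wedge\bigwedge_{A\in P}\mathsf G(A\vee\neg A)\wedge\bigwedge_{A\in Q}\Big(\mathsf G(A\vee\bar A)\wedge\big(\mathit{sat}\to\mathsf G(A\wedge\bar A)\big)\Big).$$
Let $\chi^-$ be the classical negation normal form of $\neg\chi$, with $\neg A$ replaced by $\bar A$ for $A\in Q$. Obtain $\Phi^*$ by replacing $\chi$ with $\chi^*=(\chi^-\to\mathit{sat})$.

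The classical models of the sentence are those that contain $(\mathit{sat},0)$ and all facts of the atoms $A,\bar A$ for $A\in Q$. An equilibrium model has no other $\mathit{sat}$-fact, because the sentence reads $\mathit{sat}$ only at date $0$. So there is one candidate $T$ for each interpretation of $P$.

For $H\subsetneq T$, we have $(H,T)\models\forall x\sigma$ iff $H$ agrees with $T$ on $P$, omits $\mathit{sat}$, and contains $A$ or $\bar A$ at every date and element. For such an $H$, the formula $\chi^*$ holds in $(H,T)$ iff $\chi^-$ fails classically in $H$.

Suppose that such a pair $(H,T)$ satisfies $\Phi^*$, and interpret $Q$ as in $H$. The atom $\bar A$ is true wherever $A$ is false, and $\chi^-$ is monotone in $\bar A$. So $\chi^*$ implies $\chi$, and this expansion satisfies $\Phi$. Conversely, given an expansion that satisfies $\Phi$, interpret each $\bar A$ as the complement of $A$. Then $\chi^*$ is equivalent to $\chi$, and $(H,T)\models\Phi^*$. Thus $T$ is in equilibrium iff its restriction to $P$ resists $\Phi$. ∎

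If $\Phi$ is $\forall x\chi$, the result can be written as a universal sentence. If $\Phi$ is $\forall x\chi\wedge\exists x\chi'$, the result can be written in that same form.

### B. Universal sentences

Part 1 of Theorem III.1 follows from Lemma III.2 and the next lemma.

**Lemma III.3.** From a deterministic two-counter machine $M$ one can construct a test $\Phi=\forall x\chi$ with the following properties. If $M$ halts from zero counters, some interpretation with finite domain resists $\Phi$. Otherwise, no interpretation with countable domain does.

*Proof.* Add a third counter, the *clock*, which increases at every step. The set $P$ consists of a nullary $b$ and a unary $\mathit{mk}$. The set $Q$ consists of nullary predicates $z_1,z_2,z_3$ and one nullary predicate for each state of $M$.

Let $\theta_0=b\wedge\mathsf{GF}b$. When it holds, the occurrences of $b$ cut time into finite *blocks*, whose positions we number by offsets from $0$. A block *carries* the configuration $(s,n_1,n_2,n_3)$ if its only $Q$-facts are $s$ at offset $0$ and each $z_i$ at offset $n_i$. The configuration is *full* if $n_3$ is the last offset of the block.

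Let $\theta_1$ say that infinitely many blocks carry configurations, that the others have no $Q$-facts, and that any two consecutive configurations $C,C'$ satisfy the following:

- if $C$ is full, then $C'$ is the initial configuration;
- otherwise $M$ has a step from $C$, and $C'$ has the state prescribed by that step.

In the second case the step prescribes a change $\delta_i\in\{-1,0,1\}$ of counter $i$, which $\theta_1$ does not check. Let $n_i,n_i'$ be the values in $C,C'$. An element $a$ *objects* to a non-full $C$ if, for some $i$, $\mathit{mk}(a)$ holds at offset $n_i$ of the block of $C$, but the block of $C'$ has no offset $n_i'-\delta_i$ at which $\mathit{mk}(a)$ holds. Let $\theta_2(x)$ say that $x$ objects only finitely often.

These conditions refer only to the next configuration and to positions at distance at most one from a $z_i$, so they are expressible in LTL. Put
$$\Phi=\forall x\,\big(\neg\theta_0\vee(\theta_1\wedge\theta_2(x))\big).$$

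Suppose that $M$ halts after $N$ steps. Use blocks of length $N+2$ and the domain $\{0,\dots,N+1\}$, and let $\mathit{mk}(a)$ hold exactly at offset $a$ of every block. Assume that an expansion satisfies $\Phi$. From some point on, no element objects. Since the element $n_i$ does not object, we have $n_i'=n_i+\delta_i$ after every non-full configuration. The clock therefore grows until a full configuration occurs, and the true computation of $M$ follows. It reaches a halting configuration that is not full, contradicting $\theta_1$.

Suppose that $M$ does not halt. Take an interpretation of $P$ over a countable domain $\{a_0,a_1,\dots\}$. We may assume that it satisfies $\theta_0$. By a diagonal argument, there is an increasing sequence of blocks $B_0,B_1,\dots$ such that:

- either all $B_j$ have the same length, or each $B_j$ has length at least $j+2$;
- for $k\le j$, the truth value of $\mathit{mk}(a_k)$ is the same in $B_j$ and $B_{j+1}$ at every offset at most $j$.

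Write the computation of $M$ into these blocks, restarting after each full configuration. The counters never exceed the clock, so every configuration fits. The values written in $B_j$ are at most $j$. Hence $a_k$ does not object to $B_j$ for $j\ge k$, and this expansion satisfies $\Phi$. ∎

### C. Existential quantifiers

Parts 2 and 3 of Theorem III.1 follow from the next two lemmas.

**Lemma III.4.** It is $\Sigma^1_1$-hard to decide whether some interpretation resists a given test $\forall x\chi\wedge\exists x\chi'$. The same holds for countable interpretations.

*Proof.* It is $\Sigma^1_1$-hard to decide whether a nondeterministic two-counter machine has a computation that visits its initial state infinitely often [2]. Add a third counter. A step leaving the initial state sets it to any value. Every other step must decrease it by one. The question is now whether the initial configuration has an infinite computation.

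Code a configuration by an infinite word, with the state at date $0$ and one mark at the date given by each counter. The step relation between two such words is expressible in LTL. Let $P$ be a unary copy of the coding alphabet, so that an element may represent a configuration. Let $Q$ be a nullary copy.

Let $\chi'(x)$ say that the $Q$-word codes either the initial configuration or a configuration represented by $x$. Let $\chi(x)$ say that $x$ does not represent a successor of the configuration coded by the $Q$-word. An interpretation resists the test iff the initial configuration and every represented configuration have a represented successor. Such an interpretation exists iff there is an infinite computation, and it can then be taken countable. ∎

**Lemma III.5.** Consistency of one-variable sentences over arbitrary domains is $\Sigma^2_1$-complete.

*Proof.* The upper bound is in Appendix A. For hardness, consider the structure $\mathfrak P=(2^{\mathbb N},\subseteq,S)$, where $S$ relates $\{i\}$ to $\{i+1\}$. A $\Sigma^2_1$ statement translates effectively into an existential second-order sentence about $\mathfrak P$. Numbers become singletons, and addition and multiplication become further existentially quantified relations, fixed by their recursion equations.

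After introducing a relation for each subformula, the sentence has the form $\exists R_1\dots R_k\,\forall\bar y\,\beta$. Here $\beta$ is a Boolean combination of atoms of $\mathfrak P$, atoms $R_j(\bar y')$, and formulas $\exists z\,R_j(\bar y',z)$, with $\bar y'$ drawn from $\bar y$.

Let $P$ consist of unary predicates $g_1,\dots,g_k$ and $r_1,r_2,\dots$, with as many $r_i$ as the largest arity. If $g_j(a)$ holds at date $0$, then $a$ contributes a tuple to $R_j$. Its $i$-th component is the set of dates at which $r_i(a)$ holds. Every choice of relations arises in this way.

Let $Q$ have one nullary predicate for each variable of $\bar y$. Atoms of $\mathfrak P$ become LTL formulas over $Q$, and $R_j(\bar y')$ becomes
$$\exists x\Big(g_j(x)\wedge\mathsf G\bigwedge_i(r_i(x)\leftrightarrow y_i')\Big).$$
For $\exists z\,R_j(\bar y',z)$, omit the comparison of the last component. After negations are pushed inwards, the translation of $\neg\beta$ is a test. An interpretation resists it iff its relations satisfy $\forall\bar y\,\beta$. Now apply Lemma III.2. ∎

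## IV. Decidable fragments

### A. Universal sentences over arbitrary domains

**Theorem IV.1.** Consistency of universal sentences over arbitrary domains is 3EXPSPACE-complete.

*Proof.* We use the following result [22]: satisfiability of LTL formulas preceded by propositional quantifiers of the form $\exists^*\forall^*\exists^*\forall^*$ is 3EXPSPACE-complete.

Consider $\forall x\varphi$. The *run* of an element is the word of unary predicates true of it. Whether $(H,T)\models\varphi(a)$ depends only on the global parts $\rho',\rho$ of $H,T$ and the runs $r',r$ of $a$ in $H,T$. Denote this condition by $[\rho',r';\rho,r]$. It is expressible by an LTL formula of polynomial size [6]. Write $\sqsubseteq$ for pointwise inclusion of words. We claim that $\forall x\varphi$ is consistent iff
$$\begin{aligned}\exists\rho\,\forall\rho'\,\exists r\,\forall r'\;\Big(\;&[\rho,r;\rho,r]\;\wedge\;\big(r'\sqsubset r\to\neg[\rho,r';\rho,r]\big)\\ &\wedge\;\big(\rho'\sqsubset\rho\wedge r'\sqsubseteq r\to\neg[\rho',r';\rho,r]\big)\Big).\end{aligned}$$

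Let $T$ be an equilibrium model with global part $\rho$. The run of every element satisfies the first conjunct. It also satisfies the second for all $r'$, since otherwise we could shrink that run alone. Fix $\rho'\sqsubset\rho$. If every element had some $r'$ violating the third conjunct, these runs together with $\rho'$ would form an $H\subsetneq T$ with $(H,T)\models\forall x\varphi$. So some element provides the required $r$.

Conversely, fix a suitable $\rho$, and take as elements the witnesses $r$ for all words $\rho'$. The resulting $T$ satisfies $\forall x\varphi$. The second conjunct excludes every $H\subsetneq T$ with global part $\rho$, and the third excludes the others. This proves the upper bound.

For the lower bound, take a formula $\exists\rho\forall y\exists r\forall z\,\psi$. Treat the propositions in $\rho,y$ as nullary predicates and those in $r,z$ as unary ones. Put $\rho,r$ in $P$ and $y,z$ in $Q$. An interpretation resists $\forall x\neg\psi$ iff, for every $y$, some element has a run $r$ that satisfies $\forall z\,\psi$. Since we may give every possible run to some element, a resisting interpretation exists iff the formula is true. Lemma III.2 completes the reduction. ∎

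By Theorem III.1(1), the use of uncountable domains here is unavoidable. In particular, some universal sentences have only uncountable equilibrium models.

### B. Programs

**Theorem IV.2.** Consistency of programs is 2EXPTIME-complete. It is EXPSPACE-complete if arities are bounded by a fixed $a\ge1$. Every consistent program has a countable equilibrium model.

#### 1) Lower bounds

A *specification* is a classical sentence built with $\neg,\wedge,\mathsf X,\mathsf U,\exists$ under two restrictions. Modalities apply only to formulas with at most one free variable. Each quantification is either $\exists x\psi$, where $\psi$ has no free variable other than $x$, or $\exists\bar y(A\wedge\psi)$, where the atom $A$ contains all free variables of $\psi$.

**Proposition IV.3.** Given a program $\Pi$ and a specification $\chi$, one can construct in polynomial time a program whose equilibrium models restrict exactly to the equilibrium models of $\Pi$ that satisfy $\chi$. The maximal arity does not increase.

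The proof is in Appendix B. Taking all predicates free reduces classical satisfiability of specifications to consistency. Satisfiability is EXPSPACE-hard for one-variable first-order LTL [18], and 2EXPTIME-hard for the equality-free guarded fragment [15]. Both results hold over arbitrary, countable and finite domains. This gives the lower bounds of Theorems IV.2 and V.1.

#### 2) Normal form

A program is in *normal form* if its rules are of two kinds:

- *static rules*, which are prefixed by $\mathsf G$ and contain no $\mathsf X$;
- *copy rules* $\mathsf G\forall x(p(x)\to\mathsf Xq(x))$ and $\mathsf G\forall x(\mathsf Xp(x)\to q(x))$, with $p,q$ unary.

We also require a free nullary predicate $\mathit{init}$, and a non-free nullary predicate $e$ with the rule $\mathsf G(\top\to e)$. A word $\rho$ is *admissible* if $\mathit{init}$ holds exactly at date $0$ and $e$ holds everywhere. By Appendix C, it suffices to consider a program $\Pi$ in normal form and models with admissible global part.

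An *instance* of a rule fixes a date and the values of the variables. Its *premises* are the facts in its positive body. It *fires* if its body is true. A fact is *derivable in $T$* if it belongs to the least set that contains the free facts of $T$ and is closed under the instances whose negative literals are true in $T$. Call $T$ *stable* if it satisfies all instances and all its facts are derivable in $T$.

Suppose that $T\models\Pi$ and $H\subseteq T$. Then $(H,T)\models\Pi$ iff $H$ contains the free facts of $T$ and is closed under those same instances. Hence the equilibrium models are exactly the stable interpretations.

#### 3) The game

Fix an admissible $\rho$. Let $w\geq1$ bound the number of variables in a rule. We build models from small pieces.

**Definition IV.4** (Cells). A *cell* $c$ has a date $t$, a nonempty set of at most $w$ elements, and a *scope*, which is a set of local facts divided into *old* and *new* ones. There are three kinds.

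- In a *static* cell, each element is either *inherited* or *fresh*. The scope consists of the local facts over these elements with date $t$. A fact is old if all its arguments are inherited.
- A *forward* cell has a single element, which is inherited. The scope consists of the local facts over that element with date $t$, which are new, and with date $t-1$, which are old.
- A *backward* cell is defined likewise, with $t+1$ in place of $t-1$.

The cell selects a subset of its scope, called its *facts*. It orders them linearly by $<_c$ and declares some of them *active*.

The *instances of $c$* are the static instances over its elements at date $t$. For a forward or backward cell, they also include the copy instances for its element between its two dates. The cell is *coherent* if its facts, together with $\rho(t)$, satisfy all its instances.

A *child* of $c$ is a static cell of date $t$, a forward cell of date $t+1$, or a backward cell of date $t-1$. Its inherited elements belong to $c$, and its fresh elements have not been used before. On the old part of its scope, it must agree with $c$ about facts, order and activity.

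**Definition IV.5** (Developments). A *development* of a cell $c$ of date $t$ consists of a set of children and a *justification* for each new non-free fact of $c$, subject to the following conditions.

1. Each fresh element has one forward child and, if $t>0$, one backward child. A forward cell has one forward child. A backward cell has one backward child if $t>0$. There are no other forward or backward children.
2. There are at most as many static children as new facts.
3. The justification of $\alpha$ is an instance of $c$ or of one of these children. It has head $\alpha$ and fires in that cell. Its local premises precede $\alpha$ there, and they are active if $\alpha$ is active.

A *chain* along a sequence of successive children is a sequence of facts $\alpha_1,\alpha_2,\dots$ that are new in successively later cells, such that $\alpha_i$ is still a fact of the cell where $\alpha_{i+1}$ is new. It is *descending* if $\alpha_{i+1}$ precedes $\alpha_i$ in that cell for every $i$. It is *ascending* if $\alpha_{i+1}$ follows $\alpha_i$ there for every $i$.

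The game $\mathcal G(\rho)$ is played by Eve and Adam.

- Adam first chooses a *goal*, which is a non-free global fact $(q,t)$ of $\rho$.
- Given a goal, Eve chooses a *root*: a static cell of date $t$ with no inherited elements. She also chooses an instance of the root that has head $(q,t)$, fires, and has only active local premises. Adam either enters the root or *calls* a non-free global premise of this instance.
- At a cell, Eve loses if the cell is incoherent. Otherwise she chooses a development. Adam either moves to a child or calls a non-free global premise of the justification of an active new fact.
- A called fact becomes the new goal.

A player who cannot move loses. Eve loses every play with infinitely many calls. Any other infinite play ends with an infinite sequence of successive children, and Eve wins iff this sequence has no infinite descending chain.

We consider cells up to renaming of elements. Let $m\le2|\Pi|w^a$ bound the size of a scope, where $a\ge1$ bounds the arities. A Büchi automaton with $O(m)$ states can guess an infinite chain by remembering its latest fact. Piterman's construction [21] gives an equivalent deterministic parity automaton with $2^{O(m\log m)}$ states and $O(m)$ priorities.

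We run this automaton from each root, dualise its acceptance condition, and give calls the most significant priority, which is losing for Eve. Then $\mathcal G(\rho)$ is a parity game, so its winner has a positional strategy [12].

**Proposition IV.6.** Eve wins $\mathcal G(\rho)$ iff $\Pi$ has an equilibrium model with global part $\rho$. In that case it has a countable one.

We prove the two directions separately.

#### 4) From models to strategies

Let $T$ be stable with global part $\rho$. Well-order its facts by a relation $\prec$ that refines the least height of a derivation. For each non-free fact, fix a firing instance that has this fact as head and has $\prec$-smaller premises.

Eve maintains an injection from the elements of the current cell into the domain of $T$. The facts of the cell are those of $T$ in its scope. They are ordered by $\prec$, and they are active iff they precede the current goal. Such a cell is coherent.

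For a goal, Eve takes the elements of its fixed instance as the root, or any single element if the instance has none. In a development, the forward and backward children are determined by $T$. She justifies each new non-free fact $\alpha$ by its fixed instance, as follows.

- If the instance is static, she adds a static child on its elements. The child inherits those that occur in the current cell.
- If it is a copy instance, then $\alpha$ is unary. Being new, it concerns either a fresh element or the element of a forward or backward cell. So the instance belongs to the current cell or to one of its forward or backward children.

A descending chain maps to a $\prec$-decreasing sequence, and every call lowers the goal in $\prec$. Hence Eve wins.

#### 5) From strategies to models

Fix a positional winning strategy. For each goal, the cells reachable from its root without calls form a finitely branching tree. We give different trees disjoint sets of elements.

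Each element is fresh in exactly one cell, and has exactly one forward or backward cell at every other date. It follows that a fact in the scope of some cell is new in exactly one cell, its *home*. Indeed, if a fact is new in a static cell, that cell is the deepest one in which an argument of the fact is fresh, and it has the date of the fact. Otherwise the fact concerns one element, at a date other than the one at which that element is fresh, and its home is the corresponding forward or backward cell.

An old fact belongs to the scope of the parent. Therefore the cells with a given fact in their scope form a connected subtree rooted at its home, and they all agree about that fact.

The orders $<_c$ of one tree have a common linear extension. To see this, add the cells one at a time from the root. Each cell meets the earlier ones only in its old facts, where its order agrees with that of its parent. Two linear orders that agree on their intersection have a common linear extension.

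Write $\alpha\Rightarrow\beta$ if $\beta$ is a local premise of the justification chosen for $\alpha$ at its home. This relation decreases in the common extension. Thus $\Rightarrow$-paths have no repetitions, and
$$\text{if }\alpha\Rightarrow^+\beta\text{ and both are facts of }c,\text{ then }\beta<_c\alpha.\tag{1}$$

**Lemma IV.7.** In each tree the following hold.

1. An infinite $\Rightarrow$-path yields an infinite descending chain along some branch.
2. If all ascending and descending chains have at most $K$ facts, then the length of $\Rightarrow$-paths is bounded in terms of $K$ and $\Pi$.

*Proof.* Let $N(c)$ be the set of facts whose home is in the subtree of $c$. If $\alpha\Rightarrow\beta$, then both are facts of the home of $\alpha$ or of one of its children. Connectedness gives two consequences.

- (a) A step entering $N(c)$ starts at a fact that is new in the parent of $c$ and is a fact of $c$.
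- (b) A step leaving $N(c)$ ends at an old fact of $c$.

Cut a path into *phases*. A phase starts at a fact with some home $c$, its *top*, and lasts as long as the path stays in $N(c)$. By (b), the top of each subsequent phase is a proper ancestor of the previous top. So there are finitely many phases. By (b) and (1), their first facts, read backwards, form an ascending chain.

Consider a phase with top $c_0$ that meets $N(c_k)$, where $c_0,\dots,c_k$ are successive children. For $i<k$, let $\gamma_i$ be the fact from which the phase first enters $N(c_{i+1})$. By (a), $\gamma_i$ is new in $c_i$ and is a fact of $c_{i+1}$. Since $\gamma_{i+1}\in N(c_{i+1})$, it occurs after $\gamma_i$. By (1), the facts $\gamma_0,\dots,\gamma_{k-1}$ form a descending chain.

An infinite path has an infinite phase. By König's lemma, that phase meets $N(c)$ for every cell $c$ of some infinite branch, which proves part 1. Under the hypothesis of part 2, there are at most $K$ phases, and each stays within depth $K$ of its top. A cell has at most $m+2w$ children and at most $m$ facts, which proves part 2. ∎

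Let $T$ consist of the global facts of $\rho$ and the facts of all the trees. Its domain is countable. It is nonempty because each $(e,t)$ is a goal. We show that $T$ is stable.

Every instance that fires in $T$ is an instance of some cell. For a static rule with several variables, take the home of its guard. For the other static rules, use the fact that each element lies in a cell of each date. A copy instance belongs to a forward or backward cell. All cells are coherent, so $T$ satisfies all instances.

Since the strategy is winning, Lemma IV.7(1) shows that $\Rightarrow$ is well-founded. The relation "the goal $g'$ can be called from the tree of $g$", including calls from its root instance, is also well-founded. Otherwise some play would have infinitely many calls.

We show by induction on this relation that every goal $g$ is derivable. Take an active non-free fact in the tree of $g$. The local premises of its justification are active. Its global premises are free or can be called, so they are derivable. By induction on $\Rightarrow$, all active facts of the tree are derivable. Hence all premises of the root instance are derivable, and so is $g$.

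All global facts are now known to be derivable. A further induction on $\Rightarrow$ shows that all local facts are derivable. This proves Proposition IV.6. ∎

#### 6) Upper bounds

Each move of $\mathcal G(\rho)$ depends only on the current letter of $\rho$ and changes the date by at most one. Adam can select the first goal by moving to the right, and loses if he never selects one. So $\mathcal G(\rho)$ is the acceptance game of a two-way alternating parity automaton on $\rho$. This automaton has $2^{\mathrm{poly}(m,|\Pi|)}$ states and $O(m)$ priorities.

We use the following result [23], [8]. A two-way alternating parity word automaton with $N$ states and $d$ priorities has an equivalent nondeterministic Büchi automaton with $2^{\mathrm{poly}(N,d)}$ states, which can be constructed on the fly. Emptiness is therefore decidable in space polynomial in the size of the given automaton. It is also decidable in time $2^{\mathrm{poly}(N,d)}$ times a polynomial in the size of its transition table. Restricting to admissible words does not affect these bounds.

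For bounded arity, $m$ is polynomial, and we obtain EXPSPACE.

In general, $m$ is exponential. Call *entry states* the initial state and the states reached by a change of date. There are only exponentially many of them. Indeed, a forward or backward cell has $O(|\Pi|)$ facts, so only $k=O(|\Pi|)$ states of the Büchi automaton for chains are reachable on entering one. A state of Piterman's automaton then consists of two numbers of size $O(m)$ and a tree with at most $k$ consecutively named nodes, labelled by sets of these states.

Fix an entry state, a letter, and a set $Z$ of triples (entry state, direction, priority). Ask whether Eve can force one of the following outcomes:

- the date never changes, and she wins;
- the first change of date, together with the most significant priority seen up to that move, is described by a triple in $Z$.

This is a parity game with doubly exponentially many positions and $O(m)$ priorities. It can be solved in doubly exponential time, and there are doubly exponentially many such questions.

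Construct a new automaton that chooses an enforceable $Z$ existentially and then a triple of $Z$ universally. It is equivalent to the first automaton. It has exponentially many states and priorities, and a doubly exponential transition table. Its emptiness is therefore decidable in 2EXPTIME. This completes the proof of Theorem IV.2. ∎

## V. Programs over finite domains

**Theorem V.1.** Consistency of programs over finite domains is 2EXPTIME-complete. It is EXPSPACE-complete if arities are bounded by a fixed $a\ge1$.

The lower bounds were proved in Section IV. For the upper bounds, we first make time finite and then adapt the game.

### A. Reduction to finite time

A *state* is a set of ground atoms, and we view interpretations as sequences of states. Derivability and stability also make sense for finite sequences: we omit the copy instances that go past the last date. Let $\Pi$ be in normal form.

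**Lemma V.2.** Let $D$ be finite. Then $\Pi$ has a stable interpretation over $D$ with admissible global part iff there are nonempty finite sequences of states $u,v$ such that:

1. $uv$ has admissible global part and satisfies all instances;
2. the last states of $u$ and $v$ have the same unary atoms;
3. every fact of $uv$ is derivable in $uvv$.

*Proof.* Given $u,v$, conditions 1 and 2 show that $uv^\omega$ satisfies all instances. By condition 3, the facts of its prefix $uv$ are derivable in it.

Suppose that all facts of the prefix $uv^n$ are derivable, where $n\ge1$. Take a derivation in $uvv$ of a fact of the first $v$, and cut it wherever it reaches a fact of $u$. The cut leaves are premises of copy instances, so they are unary facts at the last date of $u$. Shift this derivation by $n|v|$. By condition 2, its cut leaves become facts of $uv^n$, which are derivable. Thus all facts of $uv^{n+1}$ are derivable, and $uv^\omega$ is stable.

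Conversely, let $T$ be stable. For a finite or infinite sequence $s$ and a set $Z$ of ground atoms, let $f_s(Z)$ be the set of atoms derivable at the first date of $s$ when the atoms of $Z$ are assumed at that date. There are finitely many such functions. Since derivations are finite, $f_{T[i,\infty)}=f_{T[i,j)}$ for all sufficiently large $j$.

Choose an infinite set of dates $i\ge1$ on which the pair $(T(i-1),f_{T[i,\infty)})$ is constant. Take $i<j$ in this set, with $j$ sufficiently large, and put $u=T[0,i)$ and $v=T[i,j)$. Conditions 1 and 2 hold, and $f_v=f_{T[j,\infty)}$.

A suffix affects derivability in the preceding prefix only through its function $f$, because the two parts interact only by copy instances across their boundary. Hence the same facts of $uv$ are derivable in $uvv$ as in $T$. This gives condition 3. ∎

We next express these conditions by a program $\Pi'$ on the dates $[0,\ell]$, where $\ell=|uv|-1$. It has three new free nullary predicates. We call a finite global part *well marked* if it is admissible and:

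- $\mathit{end}$ holds exactly at $\ell$;
- $\mathit{pre}$ holds at exactly one date $k<\ell$, which is the last date of $u$;
- $\mathit{loop}$ holds exactly after $k$.

This is a fixed regular condition.

For each predicate $R$ of $\Pi$, introduce a non-free predicate $R'$. A primed fact at date $t$ will represent the corresponding fact of $uvv$ at date $t+|v|$. The program $\Pi'$ contains $\Pi$ and the following rules, with the prefix $\mathsf G\forall\bar x$ left implicit.

- For every free $R$, the rule $\mathit{loop}\wedge R(\bar x)\to R'(\bar x)$.
- Every static rule with an atomic head, with its head and positive body primed and $\mathit{loop}$ added to its body. Negative literals stay unprimed.
- Every copy rule, with both predicates primed.
- For every unary $p$, using new predicates $p^-$ and $p^+$, the rules
$$\begin{array}{lll}
\mathit{end}\wedge p(x)\to p^-(x),&\mathsf Xp^-(x)\to p^-(x),&\mathit{pre}\wedge p^-(x)\to p'(x),\\
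\mathit{pre}\wedge p'(x)\to p^+(x),&p^+(x)\to\mathsf Xp^+(x),&\mathit{end}\wedge p^+(x)\to p(x).
\end{array}$$
- For every unary $p$, the constraints $\mathit{pre}\wedge p(x)\wedge\neg p^-(x)\to\bot$ and $\mathit{pre}\wedge p^-(x)\wedge\neg p(x)\to\bot$.

The program $\Pi'$ is in normal form, has polynomial size, and respects the arity bound.

**Lemma V.3.** The stable interpretations of $\Pi'$ with well-marked global part restrict exactly to the sequences $uv$ of Lemma V.2.

*Proof.* Fix $uv$, and evaluate negative literals in it. We claim that $\Pi'$ derives an original fact iff that fact is derivable in $uvv$.

For one direction, map $(A',t)$ to $(A,t+|v|)$, and map the facts of $p^-(a)$ and $p^+(a)$ to $(p(a),\ell)$. Since $k+|v|=\ell$, every derivation step of $\Pi'$ becomes a step in $uvv$, a free fact of $uvv$, or a repetition.

For the other direction, simulate the instances within $uv$ by $\Pi$. Simulate those in the second $v$, and those across its left boundary, by the primed rules. The rules for $p^-$ and $p^+$ transfer derivability in both directions between $(p(a),\ell)$ and $(p'(a),k)$. This proves the claim.

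In a stable interpretation of $\Pi'$, condition 1 holds because $\Pi'$ contains $\Pi$. Condition 2 is enforced by the new constraints, and condition 3 follows from the claim.

Conversely, if the three conditions hold, then $uvv$ satisfies all instances. So the facts of its prefix that are derivable are exactly the facts of $uv$. Adding the new facts derived by $\Pi'$ gives a stable interpretation. ∎

### B. The game for finite models

Let $\rho$ be a finite well-marked word. Define $\mathcal G_{\mathrm{fin}}(\rho)$ for $\Pi'$ as in Section IV, with two changes. Cells of the last date have no forward children. Eve must avoid infinite ascending chains as well as infinite descending ones.

**Proposition V.4.** Eve wins $\mathcal G_{\mathrm{fin}}(\rho)$ iff $\Pi'$ has a stable interpretation with finite domain and global part $\rho$.

*Proof.* Given such an interpretation, Eve uses the strategy of Section IV. The order $\prec$ is now finite, so there is no infinite chain in either direction.

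Conversely, fix a positional winning strategy. The construction of Section IV gives a stable interpretation $T$, possibly with infinite domain.

The game has finitely many positions, say $n$. Suppose that some chain has more than $nm$ facts. Then two of them have the same name and are new at the same game position. Repeating the intervening moves forever is consistent with the strategy and produces an infinite chain, which is impossible. By Lemma IV.7(2), the $\Rightarrow$-paths therefore have bounded length.

There are finitely many goals, and the call relation is acyclic. A branch of a derivation consequently passes through boundedly many goals, with a bounded $\Rightarrow$-path between consecutive ones. So all facts of $T$ have derivations of height at most some $K$.

We describe this situation by a first-order sentence. It has a predicate $R_t$ for every predicate $R$ and date $t\le\ell$. For non-free $R$, it also has predicates $R_{t,j}$ for $j\le K$, where $R_{t,K}$ is $R_t$. The sentence says the following.

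- The $R_t$ satisfy all instances, and the nullary ones agree with $\rho$.
- Each $R_{t,j}$ is included in $R_t$, and $R_{t,0}$ is empty.
- For $j>0$, every tuple in $R_{t,j}$ is the head of a firing instance whose non-free premises hold with index $j-1$.

Because the rules are guarded, this sentence belongs to the guarded fragment with equality. Equality handles repeated head variables and guards the one-variable quantifiers. The sentence is satisfied by $T$, with $R_{t,j}$ read as derivability in height at most $j$.

The guarded fragment has the finite model property [15], so the sentence has a finite model. By induction on $j$, that model defines a stable interpretation with global part $\rho$. ∎

The Büchi automaton for chains now also guesses a direction, and still has $O(m)$ states. Finite words can be padded with a blank letter. Hence the upper-bound argument of Section IV applies unchanged, and Theorem V.1 follows. ∎

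Applying Proposition IV.3 to the negation of a specification gives the following.

**Corollary V.5.** Given a program and a specification, deciding whether every equilibrium model with finite domain satisfies the specification is 2EXPTIME-complete. It is EXPSPACE-complete for bounded arity. The same holds over arbitrary domains.

## VI. Conclusion

Monodic guarded normal programs allow reasoning over unbounded time and unspecified domains at the same cost as the underlying classical logic. For general TEL sentences the classical monodic theorem fails already with one variable. The universal fragment shows that the size of the domain matters: it is decidable only when uncountable domains are admitted.

Some questions remain open. We have not determined the exact degrees of the undecidable problems over countable domains. Our positive results also rely on finite rule bodies. Allowing $\mathsf G$ in the positive body of a recursive rule creates infinite derivations, and Lemma V.2 does not cover them.

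## Appendix

### A. Upper bound in Lemma III.5

In a one-variable sentence $\varphi$, every quantified subformula is closed. Let a *table* assign to each such subformula, at each date, a truth value in $(H,T)$ and a truth value in $(T,T)$. A table is coded by a set of integers.

Given a table and the two global parts, the truth of any subformula at an element is arithmetical in the two runs of that element. Each entry of the table either imposes a condition on all elements or asks for a witness. By induction on quantifier nesting, the table is correct iff all these requirements are met. Only countably many witnesses are requested.

Consequently, there is $H\subsetneq T$ with $(H,T)\models\varphi$ iff there are a global part included in that of $T$, a table making $\varphi$ true, and a countable list of distinct elements with chosen subruns, such that:

- the listed subruns satisfy the universal conditions and supply all witnesses;
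- the global part or some listed subrun is strictly smaller than in $T$;
- every unlisted element has a subrun satisfying the universal conditions.

This depends only on the global part of $T$ and on the number of elements with each run, counted up to $\aleph_0$. These data are coded by a subset of $2^{\mathbb N}$, and the condition above is a statement of second-order arithmetic about that subset. The same is true of $T\models\varphi$. Hence consistency is $\Sigma^2_1$. ∎

### B. Proof of Proposition IV.3

For each occurrence of a subformula $\psi$ of $\chi$, introduce an atom $p_\psi$ whose arguments are the free variables of $\psi$. Add the following rules, prefixed by $\mathsf G\forall\bar x$:
$$\begin{array}{ll}
A\to p_A,&\neg p_\psi\to p_{\neg\psi},\\
p_\psi\wedge p_{\psi'}\to p_{\psi\wedge\psi'},&\mathsf Xp_\psi\to p_{\mathsf X\psi},\\
p_{\psi'}\to p_{\psi\mathsf U\psi'},&p_\psi\wedge\mathsf Xp_{\psi\mathsf U\psi'}\to p_{\psi\mathsf U\psi'},\\
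p_\psi\to p_{\exists x\psi},&A\wedge p_\psi\to p_{\exists\bar y(A\wedge\psi)}.
\end{array}$$

If a negation or conjunction has several free variables, add to the body of its rule the guard of the nearest enclosing quantifier. That guard contains all those variables. No modality lies between the quantifier and the subformula, because modalities apply only to formulas with at most one free variable. All the rules are therefore monodic and guarded.

The new rules are stratified and have only new predicates in their heads. So each equilibrium model of $\Pi$ has exactly one stable expansion, and every stable interpretation arises in this way. By induction, $p_\psi$ agrees with $\psi$ everywhere if $\psi$ has at most one free variable. Otherwise it agrees with $\psi$ on the tuples allowed by the enclosing guard. Finally, add the constraint $\neg p_\chi\to\bot$, without $\mathsf G$. ∎

### C. The normal form

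Add $\mathit{init}$ and $e$. Prefix every rule lacking $\mathsf G$ by $\mathsf G$, and add $\mathit{init}$ to its body. For admissible global parts, this leaves its effect unchanged.

Suppose that $\mathsf XA$ occurs in a body, possibly negated, and that $A$ has the variable $x$. Replace it by $q_2(x)$, where $q_1,q_2$ are new, and add
$$A\to q_1(x),\qquad\mathsf Xq_1(x)\to q_2(x).$$
If $\mathsf XA$ is a head, replace it by $q_3(x)$, where $q_3,q_4$ are new, and add
$$q_3(x)\to\mathsf Xq_4(x),\qquad q_4(x)\to A.$$
If $A$ is nullary, add the same rules, but use a new nullary predicate $q$ in the original rule. Connect it by $q_2(x)\to q$ in the first case and by $q\to q_3(x)$ in the second. This is correct because domains are nonempty.

Each new body atom is derivable exactly when the fact it replaces is derivable. Each new head atom passes its derivation on to the fact it replaces. Derivations therefore translate in both directions, and stable interpretations correspond by restriction to the original predicates, over the same domain. The construction takes polynomial time and introduces only predicates of arity at most one. ∎
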